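\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title{Hurwitz transitivity for Singer cycles in \(\GL_n \F_q\)}
\author{Claude}
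\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lewis, Reiner, and Stanton showed that the reflection factorizations of a Singer cycle in \(\GL_n \F_q\) are counted much like the transposition factorizations of an \(n\)-cycle.
The shortest factorizations of an \(n\)-cycle form a single orbit under the braid group, and they conjectured that Singer cycles behave in the same way once the determinants of the factors are fixed.
We prove their conjecture for shortest factorizations, over every finite field, whenever \(n\) is prime or exceeds an absolute constant.
The main tool is a divisibility theorem for the sizes of braid orbits in an arbitrary finite group, a higher-dimensional counterpart of Chen's congruence for Markoff triples.
The case \(n=3\) yields, for every \(q\), cubic surfaces of Markoff type whose \(\F_q\)-points form one orbit under the Vieta involutions.
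We end with a counterexample for longer factorizations and some open problems.
\end{abstract}

\section{Introduction}

Since the work of Clebsch and Hurwitz on branched covers \cite{clebsch,hurwitz}, factorizations in a group have been both counted and classified.
The classification is by the \emph{Hurwitz action} of the braid group on \(k\)-tuples, in which the generator \(\sigma_i\) acts by
\[
(\ldots,g_i,g_{i+1},\ldots) \longmapsto (\ldots,g_i g_{i+1} g_i^{-1},g_i,\ldots).
\]
This action preserves the product of the tuple.
Tuples in the same orbit are called \emph{Hurwitz equivalent}, and the orbits index the connected components of the corresponding space of branched covers.
The model result concerns the symmetric group \(\FS_n\).

\begin{theorem}[Clebsch, Hurwitz \cite{clebsch,hurwitz}]
\label{classical}
An \(n\)-cycle in \(\FS_n\) has \(n^{n-2}\) factorizations into \(n-1\) transpositions, and they are all Hurwitz equivalent.
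\end{theorem}

The second half of Theorem~\ref{classical} extends to Coxeter elements of real and well-generated complex reflection groups, where it underlies the dual braid monoid and Bessis's proof of the \(K(\pi,1)\) property \cite{dual,kpi1}.
For a general finite group, the Conway--Parker theorem \cite[Appendix]{FV} describes the orbits on very long factorizations, but it gives no information about short ones.

An element of \(\GL_n \F_q\) is \emph{regular elliptic} if its characteristic polynomial is irreducible, and it is a \emph{Singer cycle} if moreover it has order \(q^n-1\).
A \emph{reflection} is an element whose fixed space is a hyperplane.
Huang, Lewis, Morales, Reiner, and Stanton \cite{HLR,LM,LRS} and Gordon \cite{gordon} found a series of factorization formulas in which regular elliptic elements take the place of \(n\)-cycles.
The first of these is the analogue of the count in Theorem~\ref{classical}.
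For \(n \geq 2\), a regular elliptic element is a product of \(n\) reflections and no fewer, and we call such a product a \emph{shortest factorization}.
Write \([n]_q = 1+q+\cdots+q^{n-1}\).

\begin{theorem}[Lewis--Reiner--Stanton {\cite[Thms.~1.1 and 1.3]{LRS}}]
\label{count}
Suppose \(n \geq 2\), \(c \in \GL_n \F_q\) is a Singer cycle, and \(d_1,\ldots,d_n \in \F_q^\times\) have product \(\det c\).
Then \(c\) has exactly \([n]_q^{n-1}\) shortest factorizations \((t_1,\ldots,t_n)\) with \(\det t_i = d_i\) for all \(i\).
\end{theorem}

The same authors predicted that the analogy reaches the classification as well.

\begin{conjecture}[{\cite[Conj.~6.1]{LRS}}]
\label{conj}
Two reflection factorizations of a Singer cycle with the same multiset of determinants are Hurwitz equivalent.
\end{conjecture}

They proved this for shortest factorizations with \(n=2\) and checked some further small cases.
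They also observed that the induction used for Coxeter groups breaks down: a partial product of a Singer cycle in \(\GL_4 \F_2\) can have two orbits of shortest factorizations.
Our first main result settles the shortest case in every prime dimension.

\begin{theorem}
\label{prime}
Suppose \(n\) is prime, \(q\) is a prime power, and \(c \in \GL_n \F_q\) is a scalar multiple of a Singer cycle.
Then the pure braid group acts transitively on the shortest factorizations of \(c\) with any given sequence of determinants.
In particular, Conjecture~\ref{conj} holds for shortest factorizations when \(n\) is prime.
\end{theorem}

The case \(n=3\) is already a statement of Diophantine interest.
Equation \eqref{surface} below is quadratic in each variable, and exchanging the two roots defines three \emph{Vieta involutions} of its solution set.

\begin{corollary}[to~Thm.~\ref{prime}]
\label{markoff}
Suppose \(q\) is a prime power and \((z-d_1)(z-d_2)(z-d_3)-az^2-bz\) is a primitive polynomial, where \(a,b,d_1,d_2,d_3 \in \F_q\).
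Then the Vieta involutions generate a group that acts transitively on the solutions in \(\F_q^3\) of
\begin{equation}
\label{surface}
(a-x_1-x_2-x_3)(b+d_1x_1+d_2x_2+d_3x_3) = x_1x_2x_3.
\end{equation}
\end{corollary}

Corollary~\ref{markoff} may be compared with the theorem of Bourgain--Gamburd--Sarnak and Chen \cite{BGS,chen} on the Markoff surface modulo large primes, and with the extensions of that work in \cite{chen2,KN}.
Here there is no lower bound on \(q\), and \(q\) need not be prime.

Our second main result treats all large dimensions, uniformly in \(q\).
Let \(e(c)\) denote the order of \(c\) modulo scalars.

\begin{theorem}
\label{large}
There are absolute constants \(n_0\) and \(\eps>0\) with the following property.
Suppose \(n \geq n_0\), \(q\) is a prime power, and \(c \in \GL_n \F_q\) is regular elliptic, with \(e(c) \geq q^{(1-\eps)n}\) and with \(\det c\) a generator of \(\F_q^\times\).
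Then two shortest factorizations of \(c\) are Hurwitz equivalent if and only if they have the same multiset of determinants.
In particular, Conjecture~\ref{conj} holds for shortest factorizations when \(n \geq n_0\).
\end{theorem}

\begin{remark}
For shortest factorizations, Theorems~\ref{prime} and \ref{large} leave finitely many composite \(n\) open; we do not compute \(n_0\).
We prove no transitivity result for longer factorizations, for which Conjecture~\ref{conj} is false as stated (Proposition~\ref{counter}).
\end{remark}

Both theorems rest on the following result, which holds in any finite group.
A \emph{block} of a tuple is a nonempty run of consecutive entries.

\begin{theorem}
\label{tool}
Let \(G\) be a finite group, let \(k \geq 2\), and let \(\CO\) be the pure braid orbit of a tuple in \(G^k\) with product \(c\).
Let \(e\) be a positive integer such that \(c^e\) is central.
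For each \(m \in \{2,\ldots,k\}\), let \(s_m\) be a positive integer with this property: whenever a Hurwitz equivalent tuple is cut into \(m\) blocks, the number of \(j \in \Z/e\) such that \(c^j\) commutes with all \(m\) block products divides \(s_m\).
Then
\[
e^{k-1} \quad \text{divides} \quad s_2 \cdots s_k \cdot \#\CO.
\]
\end{theorem}

The idea that a ramification index should divide the size of every orbit is due to Chen \cite{chen}, who proved such a congruence for the Hurwitz curves of covers of elliptic curves.
Theorem~\ref{tool} gains one factor of \(e\) for each dimension.
Its proof adapts the weighted-homogeneous degree computation for the Lyashko--Looijenga map \cite{looijenga,kpi1}, and the rotation action it uses also appears in Douvropoulos's work on cyclic sieving \cite{douv}.
For prime \(n\), Theorem~\ref{tool} shows that one orbit is as large as the whole set counted in Theorem~\ref{count}.
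For composite \(n\) it falls short by a factor \(q^{o(n^2)}\).
We then show by a probabilistic argument that an orbit of this size contains every small configuration of reflections, which lets us apply Theorem~\ref{prime} inside a subspace of dimension \(37\).

Section~\ref{prelim} collects facts about braids, finite fields, and reflections.
Section~\ref{main} proves Theorems~\ref{tool}, \ref{prime}, and \ref{large}, the last of them using the probabilistic result, whose proof occupies Section~\ref{prob}.
Section~\ref{outro} contains the counterexample and open problems.

\section{Preliminaries}
\label{prelim}

\subsection{The Hurwitz action}

We write \(x \sim x'\) for Hurwitz equivalence and use the following standard facts.
\begin{enumerate}[(H1)]
\item Two adjacent blocks can be interchanged so that either one is unchanged and the other is conjugated by its product or the inverse of its product.
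In particular, any subsequence can be brought to the front unchanged.
\item The \emph{full twist} on a block is a pure braid, and it conjugates each entry of the block by the product of the block.
\item If a tuple is cut into blocks, then any braid on the tuple of block products is induced by a braid on the original tuple.
The latter permutes the blocks and conjugates each by a word in the block products.
\item The group generated by \(\sigma_1^2,\sigma_2,\ldots,\sigma_{k-1}\) contains the pure braid group.
\end{enumerate}

\subsection{Finite fields}

If \(c \in \GL_n \F_q\) is regular elliptic, then \(c\) stabilizes no proper nonzero subspace, and \(\F_q[c]\) is a field of order \(q^n\) whose unit group is the centralizer of \(c\).
Every generator of a quotient of a finite cyclic group lifts to a generator.
Hence \(e(c)=[n]_q\) if and only if \(c\) is a scalar multiple of a Singer cycle.

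\begin{lemma}
\label{admissible}
Suppose \(k\) is prime and \(\delta \in \F_q^\times\).
If \(k \nmid q-1\), or if \(\delta\) is not a \(k^\text{th}\) power, then some scalar multiple of a Singer cycle in \(\GL_k \F_q\) has determinant \(\delta\).
\end{lemma}

\begin{proof}
Let \(\theta\) be a Singer cycle.
Its determinant generates \(\F_q^\times\), so \(\delta = \det \theta^j\) for some \(j\).
The only prime that can divide both \(q-1\) and \([k]_q\) is \(k\), and if it does then \(k \nmid j\).
We may therefore change \(j\) by a multiple of \(q-1\) to make it coprime to \([k]_q\), and then \(\theta^j\) is the required element.
\end{proof}

\subsection{The finite general linear groups}

\subsubsection{Reduced factorizations}

Let \(V\) be a finite-dimensional \(\F_q\)-vector space, and for \(b \in \GL(V)\) let \(\Mov(b)=\im(b-1)\).
Then \(b\) stabilizes every subspace containing \(\Mov(b)\) and has determinant \(\det b\) on it.
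Also \(\Mov(b_1b_2) \subset \Mov(b_1)+\Mov(b_2)\).
A reflection has the form \(t = 1+v \otimes f\), meaning that \(t(u)=u+f(u)v\).
We call \(v \in V\) its \emph{root} and \(f \in V^*\) its \emph{coroot}; they are determined up to inverse scalings, and \(\det t = 1+f(v)\).
The conjugate \(\gamma t \gamma^{-1}\) has root \(\gamma v\) and coroot \(f \circ \gamma^{-1}\).

A factorization of \(b\) into \(m\) reflections is \emph{reduced} if \(m = \dim \Mov(b)\).
In that case the roots form a basis of \(\Mov(b)\), the coroots are linearly independent, and by (H1) every subsequence is reduced.
Shortest factorizations of regular elliptic elements are reduced.

If \(g\) is an endomorphism of \(E \oplus W\), let \(g_E\) and \(g_W\) denote its two diagonal blocks.

\begin{lemma}
\label{split}
Suppose \(b \in \GL(V)\), \(\Mov(b) = E \oplus W\), and \(g = b|_{\Mov(b)}\).
There is a factorization \(b=b_1b_2\) with \(\Mov(b_1)=E\) and \(\Mov(b_2)=W\) if and only if \(g_W\) is invertible.
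It is unique, and it satisfies \(b_2|_W = g_W\) and \(b_1^{-1}|_E = (g^{-1})_E\).
\end{lemma}

\begin{proof}
In such a factorization, \(b-1 = (b_1-1)b_2+(b_2-1)\), so \(b_2-1\) is \(b-1\) followed by the projection onto \(W\).
This gives uniqueness and the first formula, and the second follows by taking inverses.
Conversely, define \(b_2\) by this rule.
It is invertible if \(g_W\) is, and then \(b_1=bb_2^{-1}\) satisfies \(b_1-1=(b-b_2)b_2^{-1}\), whose image is \(E\).
\end{proof}

\begin{corollary}
\label{frames}
Suppose \(b \in \GL(V)\), \(g = b|_{\Mov(b)}\), and \(m = \dim \Mov(b)\).
\begin{enumerate}[(i)]
\item A reduced factorization of \(b\) is determined by its root lines.
\item A basis \(v_1,\ldots,v_m\) of \(\Mov(b)\) is the sequence of roots of a reduced factorization with determinants \(d_1,\ldots,d_m \in \F_q^\times\) if and only if, for each \(i\), the principal minor of \(g\) on \(v_i,\ldots,v_m\) is \(d_i \cdots d_m\).
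\item If \(g\) is not scalar, then every sequence \(d_1,\ldots,d_m\) with product \(\det b\) occurs.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow by using Lemma~\ref{split} to split off one line at a time.
By Sourour's theorem \cite[Thm.~1]{sourour}, a nonscalar invertible matrix over any field is similar to a product \(LU\), where \(L\) is lower unitriangular and \(U\) is upper triangular with any prescribed eigenvalues having the correct product.
Reversing the basis and applying (ii) gives (iii), since braids permute the determinants arbitrarily.
\end{proof}

\subsubsection{Cartan matrices}

Given reflections \(t_i = 1+v_i \otimes f_i\), \(1 \leq i \leq m\), with independent roots, their \emph{Cartan matrix} is \(A=(a_{ij})\), where \(a_{ij}=f_i(v_j)\).
It determines the action of each \(t_i\) on the span of the roots.
Write \(A = A_-+A_0+A_+\) for its strictly lower, diagonal, and strictly upper parts, and let \(g\) be the matrix of \(t_1 \cdots t_m\) in the basis \(v_1,\ldots,v_m\) of this span.
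Since \(t_i\) changes only the \(i^\text{th}\) coordinate, \(y=gx\) satisfies \(y_i = x_i+\sum_{j \leq i} a_{ij}x_j+\sum_{j>i} a_{ij}y_j\).
This is the Killing--Coxeter identity \cite{coleman}
\begin{equation}
\label{coxeter}
g = (1-A_+)^{-1}(1+A_0+A_-).
\end{equation}
Such a triangular factorization is unique, so \(g\) determines \(A\).

\begin{lemma}
\label{embed}
Suppose \(k>2m\), \(g \in \GL_k \F_q\) is regular elliptic, and \(d_1 \cdots d_k = \det g\).
Let \(B\) be any \(m \times m\) matrix with diagonal entries \(d_1-1,\ldots,d_m-1\).
Then \(g\) has a shortest factorization with determinants \(d_1,\ldots,d_k\) whose first \(m\) factors have Cartan matrix \(B\).
\end{lemma}

\begin{proof}
Let \(M=(1-B_+)^{-1}(1+B_0+B_-)\).
Choose \(w \neq 0\) and put \(v_i = g^{-2i}w\) for \(1 \leq i \leq m\).
The \(2m\) vectors \(v_i, g^{-1}v_i\) are independent, so there are functionals \(\phi_i\) with \(\phi_i(v_j)=\delta_{ij}\) and \(\phi_i(g^{-1}v_j)=(M^{-1})_{ij}\).
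Let \(E\) be the span of the \(v_i\) and \(W\) the common kernel of the \(\phi_i\).
Then \((g^{-1})_E=M^{-1}\), and Lemma~\ref{split}, applied to \(g^{-1}\), gives \(g=b_1b_2\) with \(\Mov(b_1)=E\), \(\Mov(b_2)=W\), \(b_1|_E=M\), and \(b_2|_W=g_W\).
By Corollary~\ref{frames}(ii) and \eqref{coxeter}, \(b_1\) has a reduced factorization with Cartan matrix \(B\).
If \(g_W\) were a scalar \(a\), the injective map \(g-a\) would send \(W\) into the smaller space \(E\).
So Corollary~\ref{frames}(iii) applies to \(b_2\).
\end{proof}

\section{Proofs of main results}
\label{main}

\subsection{Main tool}

We attach a graded ring to the orbit and compute the leading term of its Hilbert series in two ways.

\begin{proof}[Proof of Theorem~\ref{tool}]
Let \(X=\{x \in \C^k : \sum x_i=0\}\), and let \(X^\circ\) be the open subset where the coordinates are distinct.
Its fundamental group is the pure braid group, so \(\CO\) defines a connected covering \(Y^\circ \to X^\circ\) of degree \(\#\CO\).
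By the Riemann existence theorem \cite[Exp.~XII, Thm.~5.1]{SGA}, finite coverings of complex varieties and the maps between them are algebraic.
Let \(R\) be the integral closure of \(\C[X]\) in \(\C[Y^\circ]\).
Then \(Y=\operatorname{Spec} R\) is a normal variety of dimension \(k-1\), and the covering extends to a finite map \(\pi : Y \to X\).

The loop \(\theta \mapsto \exp(2\pi i\theta)x\) is the full twist, which acts on \(\CO\) as conjugation by \(c\).
Its \(e^\text{th}\) power acts trivially.
Hence the action \(z \cdot x = z^e x\) of \(\C^\times\) on \(X^\circ\) lifts to \(Y^\circ\), and so to \(Y\).
This makes \(R\) a graded domain, finite of rank \(\#\CO\) over the polynomial ring \(\C[X]\), whose \(k-1\) generators have degree \(e\).
By integrality, \(R\) has no elements of negative degree.
Its Hilbert series \(H(z)\) therefore satisfies
\begin{equation}
\label{hilbert}
\lim_{z \to 1} (1-z)^{k-1}H(z) = \frac{\#\CO}{e^{k-1}}.
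\end{equation}

We claim that if \(\pi(y)\) has at least \(m \geq 2\) distinct coordinates, then the order of the stabilizer of \(y\) in \(\C^\times\) divides \(s_m\).
As \(\pi(y) \neq 0\), the stabilizer consists of powers of \(\zeta=\exp(2\pi i/e)\), and \(\zeta\) acts on each fiber over \(X^\circ\) as the full twist.
Surround the distinct coordinates of \(\pi(y)\) by disjoint disks, and let \(D\) be a ball around \(\pi(y)\) in which every coordinate stays in its disk.
The connected component of \(\pi^{-1}(D)\) containing \(y\) is normal, so its intersection \(\Omega\) with \(Y^\circ\) is still connected.
Choose \(x' \in D \cap X^\circ\), and choose standard loops in \(\C\) around the coordinates of \(x'\) that treat the disks one after another.
This identifies \(\pi^{-1}(x')\) with the image of \(\CO\) under a braid and cuts each tuple into blocks, one for each disk.
Loops in \(D \cap X^\circ\) braid only within the blocks, so all tuples in \(\Omega \cap \pi^{-1}(x')\) have the same block products.
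If \(\zeta^j\) fixes \(y\), then it preserves \(\Omega\), and so \(c^j\) commutes with these products.
Merging adjacent blocks until \(m\) remain proves the claim.

For such a point \(y\), consider the positive degrees \(a\) for which some element of \(R_a\) is nonzero at \(y\).
They are closed under addition, and \(z\) fixes \(y\) exactly when \(z^a=1\) for all of them.
Their greatest common divisor is thus the order of the stabilizer, so they include all large multiples of \(s_m\).

We now construct closed sets \(Y=Y_k \supset Y_{k-1} \supset \cdots \supset Y_1\) with \(\dim Y_m \leq m-1\).
Suppose \(Y_m\) is given and \(m \geq 2\).
The points of \(X\) with fewer than \(m\) distinct coordinates form a set of dimension \(m-2\).
Since \(\pi\) is finite, each \((m-1)\)-dimensional component of \(Y_m\) contains a point whose image has at least \(m\) distinct coordinates.
Choose one such point in each component, and choose a large integer \(u_m\) coprime to \(e\).
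By the previous paragraph, a general \(F_m \in R_{s_mu_m}\) is nonzero at all the chosen points.
Put \(Y_{m-1}=Y_m \cap \{F_m=0\}\).

Since \(Y_1\) is finite, \(F_2,\ldots,F_k\) form a homogeneous system of parameters.
Thus \(R\) is a finite module, of some rank \(r\), over the polynomial ring \(\C[F_2,\ldots,F_k]\), and the limit in \eqref{hilbert} equals \(r/\prod_m s_mu_m\).
We obtain \(re^{k-1} = \#\CO \cdot \prod_m s_mu_m\), and the result follows because each \(u_m\) is coprime to \(e\).
\end{proof}

\begin{corollary}[to~Thm.~\ref{tool}]
\label{orbit}
Suppose \(c \in \GL_n \F_q\) is regular elliptic.
Cut a shortest factorization of \(c\) into \(k \geq 2\) blocks, and let \(\CO\) be the pure braid orbit of the \(k\)-tuple of block products.
Then
\[
\#\CO \geq e(c)^{k-1} q^{-2n^{3/2}}.
\]
If \(n\) is prime, then \(e(c)^{k-1}\) divides \(\#\CO\).
\end{corollary}

\begin{proof}
Take \(e=e(c)\).
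Cut an equivalent \(k\)-tuple into \(m\) blocks, with products \(b_1,\ldots,b_m\).
By (H3), these are block products of a shortest factorization, so \(\F_q^n\) is the direct sum of the nonzero spaces \(\Mov(b_i)\).
The elements of \(\F_q[c]\) commuting with every \(b_i\) form a subfield \(K\), say of order \(q^d\), and each \(\Mov(b_i)\) is a \(K\)-subspace.
Hence \(d \mid n\) and \(d \leq n/m\).
The group of residues \(j\) in Theorem~\ref{tool} embeds in \(K^\times/\F_q^\times\), which has order \([d]_q\).
If \(n\) is prime, we may therefore take every \(s_m=1\).
In general we may take
\[
s_m = \gcd\Bigl(e,\prod_{d \leq n/m}[d]_q\Bigr) \leq q^{\min(n,\,n^2/m^2)},
\]
and the sum of these exponents is at most \(\int_0^\infty \min(n,n^2/x^2)\,dx = 2n^{3/2}\).
\end{proof}

\subsection{Proof of first main result}

\begin{proof}[Proof of Theorem~\ref{prime}]
By Corollary~\ref{frames}(i) and (ii), multiplying \(c\) and all the determinants by one scalar does not change the number of shortest factorizations.
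So by Theorem~\ref{count} there are \([n]_q^{n-1}\) with the given sequence of determinants.
The pure braid group permutes them, and by Corollary~\ref{orbit} the size of each orbit is divisible by \([n]_q^{n-1}\).
Hence there is one orbit.
The last assertion follows because braids realize every permutation of the determinants.
\end{proof}

The passage from triples of reflections to cubic surfaces is known in characteristic zero from the work of Boalch \cite{boalch}.
We carry it out directly.

\begin{proof}[Proof of Corollary~\ref{markoff}]
For a \(3 \times 3\) matrix \(A\) with \(a_{ii}=d_i-1\), put
\[
x_1=a_{23}a_{32}, \quad x_2=a_{13}a_{31}, \quad x_3=a_{12}a_{21}, \quad P=a_{12}a_{23}a_{31}, \quad Q=a_{13}a_{32}a_{21}.
\]
Then \(PQ=x_1x_2x_3\), and every solution of this equation comes from some \(A\).
Indeed, if \(P \neq 0\), take \(a_{12}=a_{23}=1\) and \(a_{31}=P\); the case \(Q \neq 0\) is symmetric; and if \(P=Q=0\), then some \(x_i\) vanishes and we set both of its factors to zero.
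The matrix \eqref{coxeter} has characteristic polynomial
\[
(z-d_1)(z-d_2)(z-d_3) - \Bigl(P+\sum x_i\Bigr)z^2 - \Bigl(Q-\sum d_ix_i\Bigr)z.
\]
Let \(c\) be a Singer cycle with the given characteristic polynomial.
It follows that the shortest factorizations of \(c\) with determinants \(d_1,d_2,d_3\) map onto the solutions of \eqref{surface}.

Label the factor \(t_i\) by \((d_i,x_i)\), and let the labels travel with the factors under braids; note that \eqref{surface} is symmetric in the three labels.
The move \(\sigma_1\) preserves \(x_2\) and \(x_3\) and replaces \(x_1\) by
\[
(a_{32}+a_{12}a_{31})(a_{23}-a_{21}a_{13}/d_1) = x_1+P-(Q+x_2x_3)/d_1,
\]
which is the other root of \eqref{surface} as a quadratic in \(x_1\).
In the same way \(\sigma_2\) replaces \(x_2\) by the other root \(x_2+P-(Q+x_1x_3)/d_2\).
So braids act by products of Vieta involutions, and Theorem~\ref{prime} gives the result.
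\end{proof}

\begin{example}
Take \(q=2\), \(d_1=d_2=d_3=1\), \(a=1\), and \(b=0\), so that the polynomial is \(z^3+z+1\).
A Singer cycle in \(\GL_3 \F_2\) has \(49\) shortest factorizations, and they map onto the seven points of \(\F_2^3\) with \(x_1x_2x_3=0\).
A Vieta involution changes its coordinate unless the other two coordinates are both \(1\), so these seven points are indeed connected.
\end{example}

\subsection{Proof of second main result}

Given \(m\), call the first \(m\) entries of a tuple its \emph{head} and the others its \emph{tail}.
An \emph{\(m\)-move} is a generator \(\sigma_i\) with \(i>m\), a full twist on the first \(s\) entries with \(s \geq m\), or the inverse of one of these.
An \(m\)-move conjugates the whole head by one element.
This element and the new tail depend only on the old tail and the product of the head.
We carry the roots of the head along, so that its Cartan matrix does not change.
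Every \((m+1)\)-move is an \(m\)-move.
The following result is proved in Section~\ref{prob}.

\begin{theorem}
\label{extension}
For each \(m \geq 1\) there are \(n_0\) and \(\eps>0\) with the following property.
Suppose \(n \geq n_0\), \(q\) is a prime power, and \(c \in \GL_n \F_q\) is regular elliptic with \(e(c) \geq q^{(1-\eps)n}\).
Take a shortest factorization of \(c\), let \(B\) be the Cartan matrix of its head, and let \(d\) be the determinant of an entry of its tail.
Then, for all \(\alpha,\beta \in \F_q^m\), some sequence of \(m\)-moves produces a factorization whose first \(m+1\) entries have Cartan matrix
\[
\begin{bmatrix} B & \alpha \\ \beta^{\mathsf T} & d-1 \end{bmatrix}.
\]
\end{theorem}

Fix \(n_0 \geq 40\) and \(\eps\) that work for all \(m \leq 37\), with \(n_0 \geq 1/\eps\).
For the rest of this section, \(c\) satisfies the hypotheses of Theorem~\ref{large}.
We show that a block can be replaced by another factorization of its product without leaving the Hurwitz orbit: first for certain pairs, then for blocks of length \(16\), and finally for long blocks.

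Suppose that two adjacent entries of a shortest factorization \(x\) of \(c\) have product \(b\) with \(\det b \neq 1\), and that both fix a nonzero vector \(\rho \in \Mov(b)\).
Let \(v \in \Mov(b)\) be an eigenvector of \(b\) with eigenvalue \(\det b\).
For \(\mu \in \F_q^\times\), the map \(v \mapsto \mu v\), \(\rho \mapsto \rho\) commutes with \(b\) on \(\Mov(b)\).
By Corollary~\ref{frames}(ii), applying it to the two roots gives another factorization of \(b\), and hence a factorization \(x^\mu\) of \(c\).

\begin{lemma}
\label{pair}
In this situation, \(x^\mu \sim x\) for all \(\mu \in \F_q^\times\).
\end{lemma}

\begin{proof}
By (H1) we may assume the pair is \((t_1,t_2)\).
The set of \(\mu\) such that \(x^{\mu\nu} \sim x^\nu\) for all \(\nu\) is a subgroup of \(\F_q^\times\).
The full twist on the pair shows that it contains \(\det b\).
Since \(\det c\) generates \(\F_q^\times\), it suffices to show that it contains \(d \det b\) whenever \(d\) is the determinant of another entry.

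A \(2\)-move conjugates the heads of all the \(x^\nu\) by the same element and gives them the same tail.
By Theorem~\ref{extension}, we may thus assume that \(t_3=1+v_3 \otimes f_3\) has determinant \(d\) and that
\[
(b-1)v_3=v, \qquad f_3(\rho)=0, \qquad f_3(v)=y,
\]
for any chosen \(y \in \F_q\).
The first condition can be met because \((b-1)v_3 = f_1(v_3)v_1+f_2(v_3)\,t_1v_2\).
Now \(bt_3\) fixes \(\rho\) and acts on \(\langle v,v_3 \rangle\) with determinant \(d\det b\) and trace \(d+\det b+y\).
Choose \(y\) so that this action is irreducible, which is possible because \(q+1\) elements of \(\F_{q^2}\) have norm \(d \det b\) and at most two of them lie in \(\F_q\).
Then \((bt_3)^{q+1}\) acts on \(\langle v,v_3 \rangle\) as the scalar \(\mu = d\det b\).
Comparing root lines, we see that \(q+1\) full twists on the first three entries take \(x^\nu\) to \(x^{\mu\nu}\).
\end{proof}

\begin{lemma}
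\label{sixteen}
Suppose \(x\) and \(x'\) are shortest factorizations of \(c\) that have the same multiset of determinants and agree outside a block of length \(16\).
Then \(x \sim x'\).
\end{lemma}

\begin{proof}
We may assume that the block is the head and that the sequences of determinants agree.
We are free to apply the same \(16\)-moves to \(x\) and \(x'\).
Let \(B\) be the Cartan matrix of the head of \(x\), and let \(k=37\).
Call \(\delta \in \F_q^\times\) \emph{admissible} if it satisfies the hypothesis of Lemma~\ref{admissible}.

Suppose first that the head and some \(k-16\) entries of the tail have determinants \(d_1,\ldots,d_k\) with admissible product.
By Lemmas~\ref{admissible} and \ref{embed}, some scalar multiple \(g \in \GL_k \F_q\) of a Singer cycle has a shortest factorization with these determinants whose Cartan matrix extends \(B\).
Applying Theorem~\ref{extension} for \(m=16,\ldots,k-1\), we may assume that the first \(k\) entries of \(x\) have this Cartan matrix.
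Let \(W\) be the span of their roots.
The first \(k\) entries of \(x\) and of \(x'\) restrict to shortest factorizations of \(g\) on \(W\), and by Theorem~\ref{prime} a pure braid takes the first to the second.
This braid takes \(x\) to a factorization with the same root lines as \(x'\), which is \(x'\) by Corollary~\ref{frames}(i).

Suppose next that no such choice is admissible.
Then \(k \mid q-1\), and exchanging one chosen entry for another shows that all determinants in the tail lie in one coset of the \(k^\text{th}\) powers.
This coset is nontrivial, since otherwise the determinant of the product of the head, and then \(\det c\), would be a \(k^\text{th}\) power.
Hence the head and any \(k-15\) entries of the tail have determinants \(d_1,\ldots,d_{k+1}\) with admissible product.
Moreover \(d_*=d_kd_{k+1} \neq 1\), because \(k\) is odd.

As before, choose a scalar multiple \(g \in \GL(W)\) of a Singer cycle, where \(\dim W=k\), and a shortest factorization \((r_1,\ldots,r_k)\) of \(g\) with determinants \(d_1,\ldots,d_{k-1},d_*\) whose Cartan matrix extends \(B\).
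Extend each \(r_i\) to \(U=W \oplus \langle \rho \rangle\) by fixing \(\rho\).
Write \(r_k=1+v \otimes f\), and put
\[
u=\frac{d_k-1}{d_*-1}\,v+\rho, \qquad u'=v-d_{k+1}u, \qquad r=1+u \otimes f, \qquad r'=1+u' \otimes f.
\]
Then \(r\) and \(r'\) fix \(\rho\), their determinants are \(d_k\) and \(d_{k+1}\), and \(rr'=r_k\).
The roots of \(r_1,\ldots,r_{k-1},r,r'\) form a basis of \(U\).
By Theorem~\ref{extension}, we may assume that the first \(k+1\) entries of \(x\) have the same Cartan matrix as this tuple.
We may then identify \(U\) with the span of their roots, in such a way that they restrict to this tuple.

The head of \(x'\) also has its roots in \(W\).
Substituting its restriction for \(r_1,\ldots,r_{16}\) gives a second shortest factorization of \(g\), and by Theorem~\ref{prime} a pure braid takes the first to the second.
Apply this braid to \(x\), treating entries \(k\) and \(k+1\) as one block, and call the result \(x''\).
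Outside that block, \(x''\) has the same root lines as \(x'\).
The block itself is conjugated by an element that acts on \(U\) as a word in \(r_1,\ldots,r_k\) commuting with \(r_k\).
Such a word fixes \(\rho\) and multiplies \(v\) by some scalar \(\mu\).
Therefore \(x''=(x')^\mu\), and Lemma~\ref{pair} gives \(x \sim x'' \sim x'\).
\end{proof}

For the last step, define
\[
\supp(b)=\min_{a \in \F_q} \rank\bigl(b|_{\Mov(b)}-a\bigr).
\]
Note that \(\supp(b^{-1})=\supp(b)\).
Deleting a row and a column lowers a rank by at most \(2\).
So by Lemma~\ref{split}, removing the first or the last entry of a reduced factorization lowers the support of the product by at most \(2\).

\begin{proof}[Proof of Theorem~\ref{large}]
Braids preserve the multiset of determinants.
For the converse, we prove the following by induction on \(m \geq 16\):
\begin{quote}
if shortest factorizations \(x\) and \(x'\) of \(c\) have the same multiset of determinants and agree outside a block of length \(m\) whose product \(b\) has \(\supp(b) \geq 5\), then \(x \sim x'\).
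\end{quote}
The case \(m=16\) follows from Lemma~\ref{sixteen}, and the case \(m=n\) is the theorem, since \(\supp(c)=n\).
Singer cycles satisfy the hypotheses because \([n]_q \geq q^{n-1}\) and \(n_0 \geq 1/\eps\).

Let \(m \geq 17\), and let the two blocks be \((t_1,\ldots,t_m)\) and \((t_1',\ldots,t_m')\).
Put \(U=\Mov(b)\) and \(g=b|_U\).
Call \(b\) \emph{critical} if \(\supp(b) \leq 6\).
In that case fix \(a \in \F_q^\times\) such that \(N=g-a\) has rank \(5\) or \(6\).
Every \(g-a'\) with \(a' \neq a\) then has rank at least \(m-6 \geq 11\), so after removing one entry only the rank at \(a\) could fall below \(5\).

First we arrange that \(\supp(t_2 \cdots t_m) \geq 5\).
This is automatic unless \(b\) is critical.
In the critical case, let \(A\) be the Cartan matrix of the block.
By \eqref{coxeter}, the rank of \(g-a\) is that of
\[
(1-a)+A_0+A_-+aA_+,
\]
and the principal submatrices of this matrix play the same role for subsequences.
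Choose a nonsingular \(5 \times 5\) submatrix and an index \(i\) that labels none of its rows or columns.
Moving \(t_i\) to the front of the block, leaving the others unchanged, achieves our aim.
We likewise arrange that \(\supp(t_2' \cdots t_m') \geq 5\).

Let \(Z\) be the span of the roots of \(t_1\) and \(t_1'\), and let \(H=\Mov(t_2 \cdots t_m) \cap \Mov(t_2' \cdots t_m')\).
Thus \(\dim Z \leq 2\) and \(\dim H \geq m-2\).
We claim that for some \(w \in H\) the vectors \(w\) and \(gw\) are independent modulo \(Z\).
Otherwise each \(w \in H \setminus Z\) satisfies \(gw \equiv a_w w \pmod Z\) for a scalar \(a_w\).
Since \(H\) has dimension at least \(2\) modulo \(Z\), comparing \(w\), \(w'\), and \(w+w'\) shows that \(a_w\) is a constant \(a_0\).
Then \((g-a_0)H \subset Z\) and \(\rank(g-a_0) \leq 4\), a contradiction.

In the critical case we choose \(w\) more carefully.
Since \(\dim N(H) \geq 3\), some \(w \in H\) has \(Nw \notin Z\).
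Since \(\dim(H \cap \ker N) \geq 9 > \dim(Z+\im N)\), we can add an element of \(H \cap \ker N\) to ensure that \(w \notin Z+\im N\).
Again \(w\) and \(gw\) are independent modulo \(Z\).

Let \(d\) be a determinant that occurs both among \(t_2,\ldots,t_m\) and among \(t_2',\ldots,t_m'\).
Choose \(\psi \in U^*\) with
\[
\psi(Z)=0, \qquad \psi(w)=1, \qquad \psi(gw)=d.
\]
In the critical case, also require \(\psi(\ker N) \neq 0\), which is possible because \(\dim \ker N>4\).
Lemma~\ref{split} gives \(b=b_0r\), where \(\Mov(b_0)=\ker \psi\) and \(r\) is a reflection with root \(w\) and determinant \(d\).
We have \(\supp(b_0) \geq 5\).
This needs checking only in the critical case.
There, the rank of \(b_0-a\) on \(\ker \psi\) is the rank of the map \(\ker \psi \to U/\langle w \rangle\) induced by \(g^{-1}-a^{-1}\).
The operator \(g^{-1}-a^{-1}\) has the same kernel and image as \(N\).
Since \(\ker \psi+\ker N=U\) and \(w \notin \im N\), the rank in question equals \(\rank N \geq 5\).

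Now \(t_2 \cdots t_m w \equiv gw \pmod Z\), so \(\psi(t_2 \cdots t_m w)=d\).
We can therefore also split \(t_2 \cdots t_m\) along \(\ker \psi\) and \(\langle w \rangle\).
By the uniqueness in Lemma~\ref{split} applied to \(b\), the resulting reflection is again \(r\), so that \(t_2 \cdots t_m=b_1r\).
As \(\supp(b_1) \geq 3\), Corollary~\ref{frames}(iii) factors \(b_1\) with the remaining determinants.
By the induction hypothesis for \(t_2 \cdots t_m\), we get \(x \sim y\), where \(y\) agrees with \(x\) outside the block and the block of \(y\) ends in \(r\).
Similarly \(x' \sim y'\), where the block of \(y'\) ends in \(r\).
The induction hypothesis for \(b_0\) gives \(y \sim y'\).
\end{proof}

\section{Probabilistic result}
\label{prob}

It remains to prove Theorem~\ref{extension}.
From Section~\ref{main} we use only Corollary~\ref{orbit}.

\subsection{Prerequisite lemmas}

Fix \(m\), and let \(n\) be large in terms of \(m\) alone.
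Put \(L=\lfloor n/(8m) \rfloor\) and \(N=\lfloor n/4 \rfloor\).
Cut the \(2mL\) positions following the head into \(L\) intervals of length \(2m\), called \emph{windows}.
The last \(2N\) positions, which avoid the head and the windows, form the \emph{reservoir}.

Every \(n \times n\) matrix \(A\) with no diagonal entry equal to \(-1\) is the Cartan matrix of reflections \(t_i=1+v_i \otimes f_i\) with independent roots and independent coroots, for instance in dimension \(2n\).
The effect of a braid, expressed in these roots and coroots, depends only on \(A\).
We make two definitions.
\begin{itemize}
\item \(A\) is \emph{spread} if, for each window \(I\), both \((a_{ij})_{i \leq m,\, j \in I}\) and \((a_{ji})_{j \in I,\, i \leq m}\) have rank \(m\).
\item \(A\) is \emph{rich} if there is a \(d' \in \F_q^\times\) such that, for all \(\alpha,\beta \in \F_q^m\), some tuple equivalent to the tail has an entry \(1+v \otimes f\) of determinant \(d'\) with \(f_i(v)=\alpha_i\) and \(f(v_i)=\beta_i\) for all \(i \leq m\).
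\end{itemize}
Neither property depends on the scaling of the roots, so we apply both terms to factorizations.

\begin{lemma}
\label{spread}
Suppose \(c\) is regular elliptic and \(\Omega\) is an orbit of shortest factorizations of \(c\) under \(m\)-moves.
Then at least \(n^{-2n} \cdot \#\Omega\) members of \(\Omega\) are spread.
\end{lemma}

\begin{proof}
Starting from any member, we fill the windows one position at a time.
Suppose the first \(s\) entries are in place, where \(m \leq s<n\), and let \(z\) be their product.
The span of the vectors \(z^pv_j\) with \(0 \leq p<n\) and \(j>s\) is stable under \(z\) and under every \(t_j\) with \(j>s\).
It is therefore stable under \(c\), so it is the whole space.
Hence, for any nonzero \(\phi \in \langle f_1,\ldots,f_m \rangle\), some such vector has \(\phi(z^pv_j) \neq 0\).
Conjugate the first \(s\) entries by \(z^{-p}\), and bring \(t_j\) unchanged to position \(s+1\).
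This preserves the Cartan matrix of the first \(s\) entries and replaces \(\phi\) by \(\phi \circ z^p\), which is nonzero on the new root.

For the first \(m\) positions of a window, choose \(\phi\) to vanish on the roots already placed in that window.
Each step then raises the rank of the first matrix in the definition by one.
For the other \(m\) positions, use the dual argument: the functionals \(f_j \circ z^{-p}\) span the dual space, and each step raises the rank of the second matrix.
There are at most \(n\) steps, with at most \(n^2\) choices of \((p,j)\) at each.
So every member of \(\Omega\) is made spread by one of at most \(n^{2n}\) permutations of \(\Omega\).
\end{proof}

Put \(Q=\lceil q^{1/10} \rceil\).
Let \(s\) and \(t\) be reflections with independent roots and independent coroots.
Call \((s,t)\) \emph{fertile} if, among the entries of the pairs equivalent to it, there are \(Q\) reflections whose root lines differ from one another and from that of \(t\), and whose coroot lines do too.

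\begin{lemma}
\label{fertile}
Fix \(\det s\) and \(\det t\), and choose the two off-diagonal entries of the Cartan matrix of \((s,t)\) independently and uniformly.
Then \((s,t)\) fails to be fertile with probability at most \(q^{-1/3}\).
\end{lemma}

\begin{proof}
Let \(y\) be the product of the two entries.
If \(q \leq 2^{10}\), then \(Q=2\), and \(s\) and \(t^{-1}st\) suffice whenever \(y \neq 0\).
The probability that \(y=0\) is \(2/q-1/q^2 \leq q^{-1/3}\).

Now let \(q>2^{10}\), so that \(Q+1 \leq 2q^{1/10}\).
On both the plane of roots and the plane of coroots, \(h=st\) acts with determinant \(\det s \det t\) and trace \(\det s+\det t+y\).
If \(y \neq 0\), then the root and the coroot of \(s\) are not eigenvectors, so a power of \(h\) that fixes either line is scalar on the corresponding plane.
Thus the reflections \(h^psh^{-p}\) with \(0 \leq p \leq Q+1\) have distinct root lines and distinct coroot lines, unless the ratio of the two eigenvalues has order at most \(Q+1\).
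Discarding at most two of them leaves \(Q\) as required.
Each ratio allows at most two traces, and each nonzero value of \(y\) has probability less than \(1/q\).
The failure probability is therefore at most \((2+2(Q+1)^2)/q \leq 10q^{-4/5} \leq q^{-1/3}\).
\end{proof}

\begin{lemma}
\label{rich}
There is an \(\eta>0\), depending only on \(m\), such that for all large \(n\) and all \(q\), at most \(q^{(1-\eta)n^2}\) matrices are spread but not rich.
\end{lemma}

\begin{proof}
Fix the diagonal, and choose the other entries independently and uniformly.
It suffices to bound by \(q^{-\eta n^2}\) the probability that \(A\) is spread but not rich.

\emph{Step 1: the reservoir produces many reflections.}
Call the first \(N\) positions of the reservoir \emph{seeds}, and let the others be \(w_1<\cdots<w_N\).
Condition on all the entries \(a_{w_iw_j}\).
For a seed \(u\) and a word \(\omega \in \{1,\ldots,Q\}^N\), define reflections \(s_0=t_u,s_1,\ldots,s_N\) as follows.
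If \((s_{i-1},t_{w_i})\) is fertile, list \(Q\) reflections as in the definition, by a fixed rule depending on its Cartan matrix, and let \(s_i\) be number \(\omega_i\) in the list.
Otherwise let \(s_i=s_{i-1}\).
By (H1) and induction, \((s_i,t_{w_{i+1}},\ldots,t_{w_N})\) is a subsequence of a tuple equivalent to the reservoir.
The root of \(s_i\) lies in \(\langle v_u,v_{w_1},\ldots,v_{w_i} \rangle\) and involves \(v_u\); we scale it so that \(v_u\) has coefficient \(1\).
Likewise its coroot involves \(f_u\).

Reveal \(a_{uw_i}\) and \(a_{w_iu}\) at step \(i\).
Given the earlier steps, the off-diagonal Cartan entries of \((s_{i-1},t_{w_i})\) are independent and uniform.
Put \(\delta=1/50\).
By Lemma~\ref{fertile}, a fixed word has fewer than \(\delta N\) fertile steps with probability at most
\[
\sum_{i \leq \delta N} \binom{N}{i} q^{-(1-\delta)N/3} \leq 2^{N/6}q^{-(1-\delta)N/3} \leq q^{-\delta N}.
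\]
By Markov's inequality, with probability at least \(1-2q^{-\delta N}\), at least half of the words have \(\delta N\) or more fertile steps.
Different seeds use different entries of \(A\).
So this happens for some seed, except with probability at most
\begin{equation}
\label{fail1}
(2q^{-\delta N})^N.
\end{equation}

Fix such a seed.
The root line of \(s_N\) determines the root line of every \(s_i\), by deleting coordinates.
It therefore determines, step by step, which steps are fertile and the letters of \(\omega\) at those steps.
The same holds for the coroot line.
Consequently the outcomes \(s_N\) include at least \(Q^{\delta N}/2\) reflections with distinct root lines and distinct coroot lines.

\emph{Step 2: some window meets these reflections in every possible way.}
Now condition on all entries of \(A\) except those with one index in a window and the other in the reservoir.
By the pigeonhole principle, there is a set \(S\) of outcomes \(1+v \otimes f\), with
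\[
\#S \geq q^{\delta N/10-2m-2},
\]
on which the determinant and the values \(f_i(v)\) and \(f(v_i)\) for \(i \leq m\) are constant.
For a window \(I\), consider the random map
\[
\Phi_I : S \to \F_q^{4m}, \qquad 1+v \otimes f \longmapsto \bigl(f_i(v),f(v_i)\bigr)_{i \in I}.
\]
Any two members of \(S\) have independent roots and independent coroots, so the values of \(\Phi_I\) are uniform and pairwise independent, as in universal hashing \cite{CW}.
By Chebyshev's inequality, a given vector is missed with probability at most \(q^{4m}/\#S\).
Different windows use different entries of \(A\).
Hence some \(\Phi_I\) is surjective, except with probability at most
\begin{equation}
\label{fail2}
(q^{8m}/\#S)^L \leq q^{-(\delta N/10-10m-2)L}.
\end{equation}

\emph{Step 3: if \(A\) is spread and \(\Phi_I\) is surjective, then \(A\) is rich.}
Let \(h\) be the product of the entries in the window \(I\).
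For \(s=1+v \otimes f \in S\), the reflection \(hsh^{-1}\) occurs in a tuple equivalent to the tail, by (H1).
Its root and coroot are \(v+\sum_{i \in I}x_iv_i\) and \(f+\sum_{i \in I}y_if_i\), where
\[
x_i=f_i(v)+\sum_{j \in I,\, j>i} a_{ij}x_j, \qquad
-(\det t_i)\,y_i=f(v_i)+\sum_{j \in I,\, j>i} y_ja_{ji}.
\]
These systems are triangular, so \((x_i,y_i)_{i \in I}\) takes every value in \(\F_q^{4m}\) as \(s\) runs over \(S\).
The pairings of \(v\) and \(f\) with the head are constant on \(S\), and \(A\) is spread.
It follows that the pairings of the new root and coroot with the head take every value \((\alpha,\beta)\), while the determinant stays constant.

Finally, the sum of \eqref{fail1} and \eqref{fail2} is at most \(q^{-\eta n^2}\) for a suitable \(\eta>0\) and all large \(n\), uniformly in \(q \geq 2\).
\end{proof}

\subsection{Proof of probabilistic result}

\begin{proof}[Proof of Theorem~\ref{extension}]
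We first show that every orbit \(\Omega\) of shortest factorizations of \(c\) under \(m\)-moves has a rich member, provided \(\eps \leq \eta/2\) and \(n\) is large.
Replace the head of each member by its product.
By (H4), the resulting set of \((n-m+1)\)-tuples contains a pure braid orbit.
So Corollary~\ref{orbit} gives \(\#\Omega \geq e(c)^{n-m}q^{-2n^{3/2}}\).
Two shortest factorizations of \(c\) with the same Cartan matrix are conjugate under the centralizer of \(c\), which has fewer than \(q^n\) elements.
By Lemma~\ref{spread}, the members of \(\Omega\) therefore provide at least
\[
q^{(1-\eps)n(n-m)-2n^{3/2}-n} \cdot n^{-2n} > q^{(1-\eta)n^2}
\]
spread Cartan matrices.
By Lemma~\ref{rich}, one of them is rich.

Now bring an entry of determinant \(d\) to position \(m+1\), and apply this conclusion with \(m+1\) in place of \(m\).
After some \((m+1)\)-moves, we can place in position \(m+2\) a reflection \(t=1+v \otimes f\) with any prescribed pairings against the first \(m+1\) entries, and with a determinant \(d'\) that does not depend on those pairings.
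Prescribe \(f(v_{m+1})=f_{m+1}(v)=1\).
Then \(t^{-1}t_{m+1}t\) has determinant \(d\), root \(v_{m+1}-v/d'\), and coroot \(f_{m+1}+f\).
Prescribe also
\[
f_i(v)=d'\bigl(f_i(v_{m+1})-\alpha_i\bigr) \quad \text{and} \quad f(v_i)=\beta_i-f_{m+1}(v_i) \qquad \text{for } i \leq m.
\]
The braid \(\sigma_{m+1}^{-2}\) puts \(t^{-1}t_{m+1}t\) in position \(m+1\), which gives the required Cartan matrix.
\end{proof}

\section{Further work}
\label{outro}

\subsection{Longer factorizations}

For longer factorizations, the determinants are not the only invariant.
The following example uses the lifting invariant of Fried and Serre \cite{serre}.

\begin{proposition}
\label{counter}
Conjecture~\ref{conj} fails for factorizations of length \(3\) in \(\GL_2 \F_4\).
\end{proposition}

\begin{proof}
Let \(\omega\) generate \(\F_4^\times\).
We have \(\GL_2 \F_4=\langle \omega \rangle \times \SL_2 \F_4\) and \(\SL_2 \F_4 \cong \SL_2 \F_5/\{\pm 1\}\).
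The reflections of determinant \(d \neq 1\) are the elements \(d^2s\) with \(s \in \SL_2 \F_4\) of order \(3\).
If \(s_0 \in \SL_2 \F_4\) has order \(5\), then \(\omega^2s_0\) is a Singer cycle.
Its factorizations with determinants \((\omega,\omega,\omega^2)\) correspond to the triples of elements of order \(3\) with product \(s_0\).

Each element of order \(3\) has a unique lift of order \(3\) in \(\SL_2 \F_5\).
The product of the three lifts is a Hurwitz invariant, and it is one of the two lifts of \(s_0\).
Frobenius's formula and the character table of \(\SL_2 \F_5\) show that these two values are taken by
\[
\frac{20^3}{120}\left(1-\frac{1}{16} \pm \Bigl(\frac14-\frac1{16}\Bigr)\right)
\]
triples, that is, by \(75\) and by \(50\).
So there are at least two orbits.
\end{proof}

\subsection{Open problems}

The smallest dimension not covered by Theorem~\ref{prime} is \(n=4\).
There Theorem~\ref{tool} applies with \(s_2=q+1\) and \(s_3=s_4=1\), so there are at most \(q+1\) orbits for each multiset of determinants.

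\begin{problem}
Prove Conjecture~\ref{conj} for shortest factorizations in the composite dimensions \(n<n_0\).
\end{problem}

Proposition~\ref{counter} depends on the exceptional double cover of \(\SL_2 \F_4\), which suggests that such failures are rare.

\begin{problem}
Decide whether Conjecture~\ref{conj} holds for factorizations of every length when \((n,q) \neq (2,4)\).
\end{problem}

Theorem~\ref{tool} places no restriction on the factors, so it also constrains the orbits on the factorizations counted in \cite{gordon,HLR,LM}.

\begin{problem}
Determine the Hurwitz orbits on the factorizations of a Singer cycle into regular elliptic elements.
\end{problem}

\end{document}
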